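# How many heads does a group need?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Salo constructed a recursively presented non-torsion group on which four-headed group-walking automata define more subshifts than three-headed ones. We construct such groups that are finitely presented and torsion-free, with word problem of any prescribed nonzero computably enumerable degree. We also settle both parts of Salo's conjecture on the height of the head hierarchy. Three heads are stronger than two on every finitely generated non-torsion group, including $\mathbb Z$ and $\mathbb Z^2$. On the other hand, three heads suffice on some finitely presented groups with undecidable word problem. Together these results determine all possible combinations of height and Turing degree of the word problem for non-torsion groups.

## 1. Introduction

Let $G$ be an infinite finitely generated (f.g.) group with word problem $\mathrm{WP}(G)$. Let $\mathcal S(G,k)$ be the class of subshifts defined by $k$-headed group-walking automata on $G$. The *height* $h(G)$ is the supremum of those $k$ for which $\mathcal S(G,k-1)\subsetneq\mathcal S(G,k)$. We abbreviate "computably enumerable" to c.e.

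### Previous results

Salo and Törmä [13] proved that $h(\mathbb Z^d)=3$ for $d\ge3$. They left open whether three heads are stronger than two on $\mathbb Z$ and $\mathbb Z^2$. In [14] they proved that infinite torsion groups have height $\infty$. They also proved that non-torsion groups have height at most $4$, and at most $3$ if the word problem is decidable.

Salo [12] gave the first groups of height $4$. They have the form $H\times\mathbb Z$, where $H$ is a recursively presented torsion group whose word problem is specially constructed to be "impredictable". To my knowledge these are the strongest results to date. They leave open whether height $2$ occurs. Salo conjectured that a non-torsion group has height $3$ if its word problem is decidable, and height $4$ otherwise.

### New results

**Theorem A.**

1. Every nonzero c.e. Turing degree contains the word problem of a **finitely presented torsion-free** group $G$ with $\mathcal S(G,3)\subsetneq\mathcal S(G,4)$.
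2. For **every** f.g. recursively presented torsion group $H$ with undecidable word problem, $h(H\times\mathbb Z)=4$.
3. Every nonzero Turing degree contains the word problem of a f.g. group of height $4$.

**Theorem B.** For every f.g. non-torsion group $G$, some binary subshift belongs to $\mathcal S(G,3)\setminus\mathcal S(G,2)$.

**Theorem C.** Every f.g. group $H$ embeds in a f.g. non-torsion group $G$ with $\mathrm{WP}(G)\equiv_T\mathrm{WP}(H)$ and $h(G)=3$. If $H$ is recursively presented, $G$ can be chosen finitely presented.

Theorem A strengthens the main theorem of [12]. Theorem B answers the question from [13] and proves the first half of Salo's conjecture. Theorem C disproves the second half. With the results of [14], they give the following classification.

**Corollary D.** The heights of infinite f.g. groups are exactly $3$, $4$ and $\infty$. For f.g. non-torsion groups, the pairs $(\deg_T\mathrm{WP}(G),h(G))$ that occur are exactly
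$$(\mathbf d,3)\ \text{ for all }\mathbf d,\qquad(\mathbf d,4)\ \text{ for all }\mathbf d\ne\mathbf 0 .$$
For finitely presented non-torsion groups the same holds with $\mathbf d$ ranging over the c.e. degrees.

### Results used

A subset of $\mathbb N^k$ is *semilinear* if it is a finite union of *linear sets* $v_0+\mathbb Nv_1+\dots+\mathbb Nv_m$. Semilinear sets are effectively the same as the sets definable in Presburger arithmetic. We use the following theorems.

- **Lohrey [8].** In a fixed hyperbolic group, the set of solutions in $\mathbb N^k$ of $g_1^{n_1}\cdots g_k^{n_k}=g$ is semilinear, and a description is computable from $g_1,\dots,g_k,g$.
- **Rips [11].** Every finitely presented group is a quotient $\Delta/N$ with $\Delta$ torsion-free hyperbolic and $N$ a finitely generated group.
- **Clapham [3, 4].** Every c.e. degree contains the word problem of a finitely presented group. Every f.g. recursively presented group embeds in a finitely presented group whose word problem has the same Turing degree.
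- **Neumann [10].** No group is a finite union of cosets of subgroups of infinite index.
- **Standard geometry [2, I.7, II.1, II.5, III.Γ.3].** In a torsion-free hyperbolic group, centralizers of nontrivial elements are cyclic. A simply connected Euclidean 2-complex with finitely many shapes of cells is CAT(0) if every embedded loop in every vertex link has length at least $2\pi$. In such a complex, local geodesics are geodesics, and geodesic segments consist of finitely many straight pieces.

## 2. Automata and the basic simulation

We use a left-invariant word metric, and $B_r$ is the ball of radius $r$ about the identity $e$.

An automaton has finitely many heads, each with a finite state set, and a radius $r$. A *placement* specifies the position and state of each head. Two heads are *in contact* if their distance is at most $r$.

On a configuration $x\in\Sigma^G$ all heads act simultaneously. A head at $g$ sees its own state, the pattern $(x(gs))_{s\in B_r}$, and the identities, states and relative positions of the heads in contact with it. As a function of this information, it changes state and makes a *move* $g\mapsto gs$ with $s\in B_r$.

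Finitely many left-translation orbits of placements are declared *initial*, and finitely many *final*. We take $r$ so large that all heads are in contact in these placements. The automaton *rejects* $x$ if some run from an initial placement reaches a final one. Its subshift consists of the configurations it does not reject. This is the cellular-automaton definition of [12, 14], written in terms of local rules.

A *pattern coding* is a finite list of pairs $(w,\sigma)$, where $w$ is a word in the generators and $\sigma\in\Sigma$. It occurs in $x$ at $g$ if $x(gw)=\sigma$ for all its pairs. A subshift is *$A$-effective* if it is defined by forbidding an $A$-c.e. set of pattern codings. When $A$ is computable we just say *effective*.

The next lemma is due to Salo and Törmä [14]. We give a proof because Section 6 extends it.

**Lemma 2.1.** Let $G$ be non-torsion. Every effective subshift is in $\mathcal S(G,3)$. For $k\ge4$, the class $\mathcal S(G,k)$ consists exactly of the $\mathrm{WP}(G)$-effective subshifts.

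*Proof.* With oracle $\mathrm{WP}(G)$ we can list all finite rejecting runs of an automaton, together with the patterns they read. So every subshift in $\mathcal S(G,k)$ is $\mathrm{WP}(G)$-effective.

Fix $a\in G$ of infinite order. A head *walks along $u$ with slowness $\lambda$* if its displacement after $\tau$ steps is $u^{\lfloor\tau/\lambda\rfloor}$. Use three heads $\mathsf P,\mathsf C,\mathsf M$. In *rest position* $(g,n,u)$, where $n\ge1$ and $u$ has infinite order, $\mathsf P$ is at the *base* $g$ and the other two heads are at $gu^n$.

The *basic manoeuvre* has fixed parameters $k,l\ge1$ and $s\in G$, and is used only when $l\mid kn$.

- The heads $\mathsf M$ and $\mathsf C$ walk along $u^{-1}$ with slowness $1$ and $k+1$ respectively.
- On reaching $\mathsf P$, each spends one step moving by $s$. The head $\mathsf P$ makes this move together with $\mathsf C$.
- Then $\mathsf M$ and $\mathsf C$ walk along $a$ with slowness $l+1$ and $1$ respectively. They stop when they arrive at a cell simultaneously.

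They arrive at $gsa^j$ at times $n+1+(l+1)j$ and $(k+1)n+1+j$. So the result is the rest position $(gs,kn/l,a)$. On the way, $\mathsf M$ can read $x(g)$ and count $n$ modulo any fixed number.

Store counters as the exponents of fixed primes in $n$, starting from $n=1$. The heads then simulate any counter machine, hence any Turing machine [9]. The machine can also move the base by generators and read the symbol at the base. Let it enumerate the forbidden codings and test each of them at the starting cell. If one occurs, the heads gather at the base and reject. This proves the first claim.

A fourth head left at the starting cell lets the machine test whether a word represents $e$. This proves the second claim. ∎

## 3. Runs on periodic configurations

Say that $G$ has *property* (P) if there are $a\in G$ and finite-index subgroups $K_p$, for $p\ge1$, such that

- $a^i\in K_p$ if and only if $p\mid i$;
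- the Schreier graph of $K_p\backslash G$ is computable from $p$.

This holds if there is an epimorphism $\theta:G\to\mathbb Z$: take $\theta(a)=1$ and $K_p=\theta^{-1}(p\mathbb Z)$. It also holds if $G$ is infinite and virtually cyclic: take $a$ of infinite order and $K_p=\langle a^p\rangle$.

As in [12, 14], we test automata on periodic points. Let $x_p$ be the indicator function of $K_p$. For $R\subseteq\mathbb N_{\ge1}$, let $Y_R$ be the binary subshift in which, for $p\in R$, the word $10^{p-1}1$ never appears along $g,ga,\dots,ga^p$. Then
$$x_p\notin Y_R\iff p\in R. \tag{1}$$
If $R$ is $A$-c.e., then $Y_R$ is $A$-effective.

Say that $G$ has *semilinear triangles* if an algorithm with oracle $\mathrm{WP}(G)$, given words $u,v,w,s$, outputs a semilinear description of
$$\{(i,j,k)\in\mathbb N^3: u^iv^jw^k=s\}.$$
By conjugating the bases, the algorithm also handles equations $s_0u^is_1v^js_2w^ks_3=e$.

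For the rest of this section, $G$ has (P) and semilinear triangles. Fix an automaton. An *auxiliary run* is a run on $x_p$ of one head, or of two heads that start in contact, with all other heads removed. Up to translation by $K_p$ there are finitely many auxiliary runs.

**Lemma 3.1.** In an auxiliary run, the sequence of moves of each head is eventually periodic. With oracle $\mathrm{WP}(G)$, given $p$ and the start, we can compute preperiods and periods of these sequences. For two heads, we can also compute the set of contact placements that occur, modulo $K_p$.

*Proof.* For a lone head at $g$, its state and the coset $K_pg$ determine its move, its next state and its next coset. This settles the case of one head.

Given two heads in contact, perform one step and then compute the trajectories they would follow alone. They follow these trajectories until their next contact. Pass to a common preperiod and period. Apart from finitely many initial times, a contact exists exactly when one of finitely many equations
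$$(s_1u^ms_1')^{-1}s_2v^ms_2'=b,\qquad b\in B_r, \tag{2}$$
has a solution $m\in\mathbb N$. We decide this by intersecting a semilinear set with a diagonal. So we can either compute the next contact placement or determine that there is none.

Iterate this procedure. Either contacts cease and both heads are alone from then on, or a contact placement repeats modulo $K_p$ and the moves repeat from then on. ∎

**Proposition 3.2.** For each three-headed automaton there is a total $\mathrm{WP}(G)$-computable function $\psi$ such that the automaton rejects $x_p$ if and only if the Turing machine with index $\psi(p)$ halts. This machine has no oracle.

*Proof.* Use the oracle to tabulate the moves in all auxiliary runs on $x_p$. In such a run, the displacement of a head after $\tau$ steps has the form $D=su^ms'$. The triple of words $(s,u,s')$ comes from a finite list. Both the triple and $m$ can be computed from the table and $\tau$.

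Next use the oracle to compute semilinear descriptions of the solution sets of all equations
$$D_1^{-1}\,b\,D_2\,b'\,D_3=b''. \tag{3}$$
Here each $D_i$ comes from the list and has its own unknown exponent, $b$ and $b'$ are words of length at most $4r$, and $b''\in B_r$. We allow $D_i$ to be empty. There are finitely many such equations. Build all these data into the machine $\psi(p)$.

We claim that this machine can simulate any run from an initial placement. Suppose it knows all states, moves and contacts, with their relative positions, at times before $t\ge1$. Then it knows the states and the $K_p$-cosets of the heads at time $t$, and hence the symbols they see. It remains to find the contacts at time $t$.

For each head, take the last time before $t$ at which it was in contact with another head. These times exist because all heads are in contact at time $0$. Let $t_0$ be the least of the three. Number the heads so that $t_0$ belongs to head 3, and head 3 was then in contact with head 2. From time $t_0+1$ to time $t$, head 3 follows an auxiliary run.

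*Case 1: heads 1 and 2 are not in contact at any time strictly between $t_0$ and $t$.* Then every head had a contact at time $t_0$. So the relative positions at time $t_0+1$ are known words of length at most $4r$. Since then, each head has followed an auxiliary run alone. Every relative position at time $t$ therefore has the form $D_1^{-1}bD_2$.

*Case 2: they are in contact at such a time, first at $t'$.* Head 2 moves alone from $t_0+1$ to $t'$. From $t'$ to $t$, heads 1 and 2 follow a two-head auxiliary run. So their relative position at time $t$ has the form $D_1^{-1}bD_2$. The position of either of them relative to head 3 has the form $D_1^{-1}bD_2b'D_3$. Here $D_1$ is the displacement of head 3 since $t_0+1$, $D_2$ is that of head 2 from $t_0+1$ to $t'$, and $D_3$ is that of the head in question since $t'$. The words $b,b'$ are known and have lengths at most $3r$ and $r$.

In both cases the machine computes the exponents and looks them up in the solution sets of (3). This proves the claim.

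The machine simulates in parallel the finitely many initial placements modulo $K_p$, and halts if one reaches a final placement. ∎

## 4. Groups that need four heads

Fix a computable bijection $\langle\cdot,\cdot\rangle:\mathbb N^2\to\mathbb N_{\ge1}$. The following lemma takes the place of impredictability.

**Lemma 4.1.** Let $W$ be c.e. and noncomputable. There is a $W$-c.e. set $R$ such that no total $W$-computable function $\psi$ satisfies
$$p\in R\iff\text{machine }\psi(p)\text{ halts}\qquad\text{for all }p\ge1.$$

*Proof.* Let $(W_s)$ be a computable increasing enumeration of $W$ by finite sets. Let $(\Phi_m)$ list the oracle machines.

Given $p=\langle m,n\rangle$, put $p^+=\langle m,n+1\rangle$. Wait until $\Phi_m^W(p)$ and $\Phi_m^W(p^+)$ both converge. Let $u$ exceed $n$ and all oracle queries in the second computation. Using $W$, find $s$ such that $W_s$ agrees with $W$ below $u$. Enumerate $p$ into $R$ exactly if machine $\Phi_m^W(p)$ does not halt within $s$ steps.

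Suppose $\psi=\Phi_m^W$ has the stated property, and let $p=\langle m,n\rangle$. If $\psi(p)$ halted within $s$ steps, we would have $p\notin R$, a contradiction. Hence $p\in R$, and $\psi(p)$ halts at some time $t>s$. So $W_t$ agrees with $W$ below $u$, which gives
$$n\in W\iff n\in W_t,\qquad \psi(p^+)=\Phi_m^{W_t}(p^+).$$
Thus from $\psi(\langle m,n\rangle)$ we can compute, without an oracle, both $\psi(\langle m,n+1\rangle)$ and whether $n\in W$. Starting from the single number $\psi(\langle m,0\rangle)$, we compute $W$. This is a contradiction. ∎

**Theorem 4.2.** Let $G$ be a f.g. recursively presented group with (P), semilinear triangles and undecidable word problem. Then $h(G)=4$.

*Proof.* Take $R$ from Lemma 4.1 for $W=\mathrm{WP}(G)$. By Lemma 2.1, $Y_R\in\mathcal S(G,4)$ and $h(G)\le4$. By (1) and Proposition 3.2, $Y_R\notin\mathcal S(G,3)$. ∎

### Proof of Theorem A(2)

Consider $u^iv^jw^k=s$ in $H\times\mathbb Z$. With the oracle, compute the orders of the $H$-components of $u,v,w$. Then find the residues of $i,j,k$ modulo these orders that solve the equation in $H$. The $\mathbb Z$-component contributes one linear equation. So $H\times\mathbb Z$ has semilinear triangles, and Theorem 4.2 applies. ∎

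### Proof of Theorem A(1)

Let $Q$ be an infinite finitely presented group. Write $Q=\Delta/N$ as in Rips's theorem, with quotient map $\delta\mapsto\bar\delta$. Define
$$Q^+=\langle\Delta,t\mid [t,n]=e\ \ (n\in N)\rangle .$$
This group is finitely presented because $N$ is finitely generated. The exponent sum of $t$ maps it onto $\mathbb Z$.

Let $F(Q)$ be the free group with basis $\{t_q:q\in Q\}$. Then
$$Q^+\cong F(Q)\rtimes\Delta,\qquad \delta t_q\delta^{-1}=t_{\bar\delta q}.$$
Indeed, $t\mapsto t_e$ and $t_{\bar\delta}\mapsto\delta t\delta^{-1}$ define mutually inverse homomorphisms fixing $\Delta$. In particular, $Q^+$ is torsion-free. Let $\pi:Q^+\to\Delta$ be the projection.

The *power problem* asks, given $y$ and $z$, whether $y\in\langle z\rangle$.

**Lemma 4.3.** We have $\mathrm{WP}(Q^+)\equiv_T\mathrm{WP}(Q)$, and this oracle decides the power problem of $Q^+$.

*Proof.* The word problem of $\Delta$ is decidable, and free reduction in $F(Q)$ needs only equality tests in $Q$. Conversely, $\bar\delta=e$ if and only if $[\delta,t]=e$. This proves the equivalence.

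Consider the equation $y=z^m$. If $\pi(z)\ne e$, at most one integer $m$ satisfies $\pi(y)=\pi(z)^m$. Lohrey's theorem lets us find it if it exists, and we then test it. If $\pi(z)=e$, then $y$ must lie in $F(Q)$, and it suffices to test those $m$ with $|m|$ at most the free length of $y$. ∎

**Lemma 4.4.** If $Q$ is torsion-free and $\mathrm{WP}(Q)$ decides its power problem, then $Q^+$ has semilinear triangles.

*Proof.* Consider $u^iv^jw^k=s$, and let $u_0,v_0,w_0,s_0$ be the images of $u,v,w,s$ under $\pi$.

*The cyclic case.* Suppose that these four images commute pairwise. Then they lie in $\langle z\rangle$ for some $z\in\Delta\setminus\{e\}$, which we can find by search. Write $u,v,w,s$ as words in $z$ and finitely many letters $t_q$.

Using the power problem, choose representatives $q_1,\dots,q_m$ of the distinct cosets $\langle\bar z\rangle q$ that occur. Rewrite each $t_q$ as $z^nt_{q_l}z^{-n}$. The equation now lies in $\langle z,t_{q_1},\dots,t_{q_m}\rangle$.

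If $\bar z\ne e$, then $\bar z$ has infinite order, and this subgroup is free on the displayed generators. If $\bar z=e$, the subgroup is $\mathbb Z\times F_m$. In either case it embeds explicitly in $\mathbb Z\times F_2$. There we compute the solution set using Lohrey's theorem for $F_2$ and one linear equation.

*The general case.* Call a variable *active* if its base has nontrivial image in $\Delta$. We use recursion on the number of active variables. Compute the solution set of $u_0^iv_0^jw_0^k=s_0$ as a finite union of linear sets. If it is empty, we are done.

Suppose that some active variable is constant on each of these linear sets. Substituting these finitely many values reduces the original equation to equations with fewer active variables.

Otherwise there is a linear set on which no active variable is constant. Let $(i,j,k)$ be its base point and $(\alpha,\beta,\gamma)$ the sum of its periods. The coordinates of this sum at active variables are positive. Put
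$$U=u_0^\alpha,\qquad V=v_0^\beta,\qquad W=(v_0^jw_0v_0^{-j})^\gamma .$$
Comparing the solutions $(i,j,k)+\lambda(\alpha,\beta,\gamma)$ for $\lambda=0,1,2$ gives $UVW=U^2V^2W^2=e$. Hence $U^2V^2=(UV)^2$, so $U,V,W$ commute.

In $\Delta$, commutation is transitive on nontrivial elements. If one of $u_0$, $v_0$, $v_0^jw_0v_0^{-j}$ is nontrivial, so is its displayed power. These three elements therefore commute pairwise. It follows that $u_0,v_0,w_0$ and $s_0=u_0^iv_0^jw_0^k$ commute pairwise, and we are in the cyclic case. ∎

Now let $\mathbf d$ be a nonzero c.e. degree. Choose a finitely presented $Q$ with word problem of degree $\mathbf d$, and put $G=(Q^+)^+$. This group is finitely presented, torsion-free, and maps onto $\mathbb Z$. By Lemma 4.3, its word problem has degree $\mathbf d$, and $Q^+$ satisfies the hypotheses of Lemma 4.4. So $G$ has semilinear triangles, and Theorem 4.2 applies. ∎

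### Proof of Theorem A(3)

Let $A\subseteq\mathbb N$ be noncomputable. As in [12], start from an infinite f.g. group $B$ of finite exponent with decidable word problem [7, Theorem A]. We use a central extension in the style of P. Hall [6].

Let $V$ be generated by a central element $z$ and elements $v_g$ for $g\in B$, subject to
$$z^2=v_g^2=e,\qquad[v_g,v_h]=z^{\varepsilon(g,h)}.$$
Here $\varepsilon(g,h)=1$ if $d(g,h)=2^k$ for some $k\in A$, and $\varepsilon(g,h)=0$ otherwise.

Fix a computable linear order on $B$. Each element of $V$ is uniquely a power $z^0$ or $z^1$ times an increasing product of distinct $v_g$. Uniqueness follows from the model $\mathbb F_2^{(B)}\times\mathbb F_2$, with multiplication twisted by the bilinear cocycle $\sum_{g>h}\varepsilon(g,h)\xi_g\eta_h$.

The group $B$ acts on $V$ by left translation of indices. The group $H=V\rtimes B$ is f.g. and has finite exponent, say $E$. A word of length $\ell$ involves only letters $v_g$ at mutual distance at most $\ell$. Sorting these letters decides whether the word is trivial, using only $A\cap[0,\log_2\ell]$. Conversely, for $|g|=2^k$ we have $k\in A$ if and only if $[v_e,v_g]\ne e$. So $G=H\times\mathbb Z$ satisfies $\mathrm{WP}(G)\equiv_TA$.

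As in the proof of A(2), $G$ has semilinear triangles. An equation of length $\ell$ needs only queries of length at most $E\ell$.

Fix a three-headed automaton. We bound the queries made in Proposition 3.2. Lone heads have preperiod and period $O(p)$, so the words in (2) have length $O(p^2)$. Equation (2) amounts to a condition on $m$ modulo $E$ and a linear equation with coefficients $O(p^2)$. Its least solution, if there is one, is $O(p^2)$. Consecutive contacts in an auxiliary run are therefore $O(p^4)$ steps apart. There are $O(p)$ contact placements modulo $K_p$, so all words in the table have length $O(p^5)$. Consequently $\psi(p)$ can be computed from the first $O(\log p)$ bits of $A$.

Let $R=\{2n+1:n\in A\}\cup\{2n+2:n\notin A\}$. Then $Y_R\in\mathcal S(G,4)$. Suppose a three-headed automaton defines $Y_R$. For all large $n$, we can compute $\psi(2n+1)$ and $\psi(2n+2)$ from $A\cap[0,n)$. Exactly one of these two machines halts, and running both tells us whether $n\in A$. By recursion $A$ is computable, a contradiction. ∎

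## 5. Two heads never suffice

By Lemma 2.1, to prove Theorem B it suffices to find an effective binary subshift outside $\mathcal S(G,2)$.

Suppose first that $G$ is virtually cyclic. It has (P), and it is hyperbolic, so it has semilinear triangles and decidable word problem. By Lemma 3.1, it is decidable whether a given two-headed automaton rejects $x_p$. If $R$ is c.e. and noncomputable, (1) shows that $Y_R$ is the required subshift.

From now on $G$ is not virtually cyclic, and $a\in G$ has infinite order. We show that on certain sparse configurations two heads behave like a network of polynomial size. A Shannon-style counting argument then gives a subshift that no such networks describe.

### The subshift

Let $J_N=\{N,\dots,2N-1\}$. An *$N$-network* has vertices $1,\dots,N^3$, with source $1$ and sink $2$, and a set of labelled directed edges. Each label is a conjunction of at most two conditions of the form $i\in I$ or $i\notin I$, where $i\in J_N$. The network *accepts* $I\subseteq J_N$ if some path from source to sink has all its labels true for $I$.

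There are at most $2^{N^6(2N+1)^2}$ networks. There are at least $2^{\binom N{\lfloor N/2\rfloor}}$ upward closed families of subsets of $J_N$. So for every sufficiently large power of two $N$, exhaustive search finds an upward closed family $\mathcal F_N$ that is not the accepted family of any $N$-network. Since some network accepts everything, $\emptyset\notin\mathcal F_N$.

For $x\in\{0,1\}^G$ put
$$D(x)=\{i\ge1: x(g)=x(ga^i)=1\text{ for some }g\}.$$
Let $X$ consist of those $x$ for which no member of $\bigcup_N\mathcal F_N$ is a subset of $D(x)$. This subshift is effective: for every $F\in\bigcup_N\mathcal F_N$ and all words $(w_i)_{i\in F}$, forbid the coding $\{(w_i,1),(w_ia^i,1):i\in F\}$.

Suppose that a two-headed automaton of radius $r$ defines $X$.

### Markers in general position

A *line* is a left coset of a cyclic subgroup, which may be finite. A set is *thin* if finitely many lines cover it. Inverses and left or right translates of lines are lines. By Neumann's theorem, $G$ is not thin.

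For any two lines $\ell=s\langle u\rangle$ and $\ell'=s'\langle v\rangle$,
$$\{g:|\ell\cap g\ell'|\ge2\}\quad\text{is thin.} \tag{4}$$
Indeed, two common points force $\langle u\rangle\cap\langle v\rangle\ne\{e\}$. This intersection then has finite index in $\langle v\rangle$. So the set $s\langle u\rangle\langle v\rangle s'^{-1}$, which contains $g$, is thin.

On the all-zero configuration, the moves of a lone head are eventually periodic. The same holds for two heads starting in contact, since either contacts cease or a contact placement repeats up to translation. Hence there is a finite union of lines $L=L^{-1}$, containing $e$, such that on the all-zero configuration:

- a lone head starting at $g$ stays in $gL$;
- two heads starting in contact, with head 1 at $g$, both stay in $gL$.

The set $M=B_{2r}LB_{2r}$ is a union of some number $m$ of lines. For elements $g_i$, $i\in J_N$, define
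$$C_i=\{g_i,g_ia^i\},\qquad Z_i=C_iB_r,\qquad S_i=C_iM .$$
We call $Z_i$ a *zone*. Choose the $g_i$ one at a time so that, for $i\ne j$,
$$g_i\langle a\rangle\ne g_j\langle a\rangle,\qquad S_i\cap Z_j=\emptyset,\qquad|S_i\cap S_j|\le4m^2. \tag{5}$$
At each stage only a thin set of choices is excluded. For the last condition this follows from (4), since each $S_i$ is a union of $2m$ lines.

For $I\subseteq J_N$, let $x_I$ be the indicator function of $\bigcup_{i\in I}C_i$. The first condition in (5) gives $D(x_I)=I$. The sets $J_N$ for distinct powers of two are disjoint, so
$$x_I\text{ is rejected}\iff I\in\mathcal F_N. \tag{6}$$

A *checkpoint* is a placement with the two heads in contact and head 1 in $S_i\cap S_j$ for some $i\ne j$. By (5) there are $O(N^2)$ checkpoints, with a constant depending only on the automaton.

**Lemma 5.1.** Consider a run segment on $x_I$ that begins and ends with the heads in contact and has no checkpoint strictly between its ends. Before its last instant, the heads visit at most two of the zones $Z_i$, $i\in J_N$.

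*Proof.* Let $t_0<\dots<t_n$ be the contact times of the segment. Call the intervals $[t_k,t_{k+1})$ *legs*.

Let $t_k\le\tau<\tau'\le t_{k+1}$. Suppose a head is outside all zones at all times strictly between $\tau$ and $\tau'$. After its first step it behaves like a lone head on the all-zero configuration. So its displacement from $\tau$ to $\tau'$ lies in $B_rL$. This has two consequences.

(a) *Each head visits at most one zone in a leg.* After a visit to $Z_i$, its next visit to a zone in that leg takes place in $Z_iB_rL\subseteq S_i$. By (5), that zone is again $Z_i$.

(b) *If $Z_i$ is visited during $[t_k,t_{k+1})$, then head 1 is in $S_i$ at both $t_k$ and $t_{k+1}$.* Apply the displacement bound before the first visit and after the last visit of the visiting head. At the two times, head 1 lies in $Z_iLB_{2r}$ and $Z_iB_rLB_r$ respectively.

If $n\le1$, the lemma follows from (a). Let $n\ge2$. Every leg has an endpoint in the interior of the segment, so by (b) every leg visits at most one zone.

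Suppose $[t_k,t_{k+1})$ visits $Z_i$, and the next leg that visits a zone visits $Z_j$. From $t_{k+1}$ until that visit, the heads behave as on the all-zero configuration. So at time $t_{k+1}$, head 1 is in $Z_jL\subseteq S_j$. By (b) it is also in $S_i$. This placement is not a checkpoint, so $i=j$. Thus the whole segment visits at most one zone. ∎

### Completion of the proof of Theorem B

Take a large power of two $N$. Form a network whose vertices are a source, a sink and the checkpoints, padded with isolated vertices to a total of $N^3$. The source stands for any initial placement, the sink for any final placement, and each checkpoint for itself.

Include an edge from $u$ to $v$ with label $\lambda$ if $u$ and $v$ stand for placements $\alpha$ and $\beta$ such that the run from $\alpha$ reaches $\beta$ on every $x_I$ with $I$ satisfying $\lambda$.

If the network accepts $I$, concatenating runs shows that $x_I$ is rejected. Conversely, cut a rejecting run on $x_I$ at its checkpoints. A head outside $Z_i$ cannot see $C_i$. So by Lemma 5.1, each piece depends on the membership in $I$ of at most two indices, and gives an edge whose label is true for $I$.

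By (6), the network accepts exactly $\mathcal F_N$. This contradicts the choice of $\mathcal F_N$. ∎

## 6. Groups on which three heads suffice

We construct a group in which three heads can query an oracle by observing whether two of them collide. Let $\Omega=\{0\}\cup\{32^k:k\ge0\}$. For $T\subseteq\Omega$ with $0\in T$, define
$$\Gamma_T=\left\langle a,b,c,d,f\ \middle|\ a^nb^{3n}=c^n,\ \ c^nf^n=d^{6n}\ \ (n\in\Omega);\quad a^nb^n=d^n\ \ (n\in T)\right\rangle .$$
There is a homomorphism $\Gamma_T\to\mathbb Z^2$ given by
$$a\mapsto(1,0),\quad b\mapsto(0,1),\quad c\mapsto(1,3),\quad d\mapsto(1,1),\quad f\mapsto(5,3). \tag{7}$$
In particular, all five generators have infinite order.

**Proposition 6.1.**

1. If $n\in\Omega\setminus T$, then $a^n\langle b\rangle\cap\langle d\rangle=\emptyset$.
2. $\mathrm{WP}(\Gamma_T)\equiv_TT$.

We prove this using a CAT(0) complex. The idea of obtaining nonpositive curvature from sets with distinct differences appears in work of Essert [5] and of Barré and Pichot [1].

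### The complex

The following table assigns to each generator $\ell$ some of the *types* $1,\dots,5$, with marks $\mu_\ell(i)$. We say that $i$ *lies on* $\ell$ if the entry is defined.

| $\ell$ | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|
| $a$ | 0 | 1 | – | – | – |
| $b$ | – | 0 | 3 | – | 1 |
| $c$ | 0 | – | 1 | – | – |
| $d$ | 0 | – | – | 6 | 1 |
| $f$ | – | – | 0 | 1 | – |

Two rows share at most one type. Within each row, the differences $\mu_\ell(j)-\mu_\ell(i)$ for $i\ne j$ are all distinct.

Type $i$ is *present at scale* $n\in\Omega$ if $i\ne5$ or $n\in T$. Put
$$(\gamma_1(n),\dots,\gamma_5(n))=(e,\ a^n,\ c^n,\ d^{6n},\ d^n).$$
For present types $i,j$ on $\ell$, the defining relations give
$$\gamma_i(n)^{-1}\gamma_j(n)=\ell^{\,n(\mu_\ell(j)-\mu_\ell(i))}. \tag{8}$$

The simplicial complex $\mathcal X$ has three kinds of vertices, where $g$ ranges over $\Gamma_T$:

- *planes* $[g,n]$, for $n\in\Omega$;
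- *points* $(g,i)$, for each type $i$;
- *lines* $g\langle\ell\rangle$, for each generator $\ell$.

Its triangles are
$$\{[g,n],\ (g\gamma_i(n),i),\ g\gamma_i(n)\langle\ell\rangle\},$$
where $i$ lies on $\ell$ and is present at scale $n$. Make them congruent Euclidean triangles, with angle $\pi/3$ at the plane, $\pi/2$ at the point and $\pi/6$ at the line.

**Lemma 6.2.** The complex $\mathcal X$ is CAT(0).

*Proof.* We check the links and then simple connectivity.

*Planes.* By (8), the link of $[g,n]$ is the incidence graph of the table, with type 5 omitted if $n\notin T$. It is connected and has girth at least $6$.

*Points.* The link of a point of type $i$ is complete bipartite. One side is indexed by the scales at which $i$ is present, and the other by the generators on which $i$ lies. Its girth is at least $4$.

*Lines.* By translation it suffices to consider $\langle\ell\rangle$. The points in its link are $(\ell^m,i)$, with $m\in\mathbb Z$ and $i$ on $\ell$. By (8), the planes in its link correspond bijectively to pairs $(m,n)\in\mathbb Z\times\Omega$. The plane $(m,n)$ is adjacent to the points $(\ell^{m+n\mu_\ell(i)},i)$ with $i$ on $\ell$ and present at scale $n$.

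Thus distinct planes with a common neighbour have different scales. Passing through a plane of scale $n$ changes the type from some $i$ to some $j\ne i$, and changes the exponent by $n(\mu_\ell(j)-\mu_\ell(i))$.

Suppose an embedded cycle contains at most five planes, and let $n>0$ be their largest scale. This scale occurs at most twice, and never consecutively. The other planes change the exponent by at most $4\cdot6\cdot n/32<n$ in total. The total change is zero, so the changes at scale $n$ must cancel. There are therefore two passages at scale $n$, one from type $i$ to type $j$ and one from $j$ to $i$.

Each of the two remaining arcs of the cycle contains a plane and joins two points of the same type. So each contains at least two planes. This gives at least six planes, a contradiction. The link therefore has girth at least $12$.

In all three cases, embedded loops have length at least $2\pi$.

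*Simple connectivity.* Let $\mathcal X_0$ be the union of the triangles of scale $0$. It contains every point–line edge, each in exactly one triangle. Collapse these triangles through those edges, and then collapse each point $(g,i)$ to $[g,0]$. What remains is the graph with edges from $[g,0]$ to $g\langle\ell\rangle$.

This graph is the quotient of the Bass–Serre tree of $F=\langle a\rangle*\dots*\langle f\rangle$ by $N=\ker(F\to\Gamma_T)$. The generators have infinite order in $\Gamma_T$, so $N$ acts freely. Hence $\pi_1(\mathcal X_0)\cong N$.

We obtain $\mathcal X$ from $\mathcal X_0$ by coning off the links of the remaining planes, which are connected subgraphs of $\mathcal X_0$. In the link of $[e,n]$, the hexagons through the types $\{1,2,3\}$, $\{1,3,4\}$ and, for $n\in T$, $\{1,2,5\}$ represent the defining relators. These relators normally generate $N$ in $F$, and all translates of the hexagons are coned off. So $\mathcal X$ is simply connected. ∎

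### Proof of Proposition 6.1

(1) Let $n\notin T$. The lines $a^n\langle b\rangle$ and $\langle d\rangle$ lie in the link of $[e,n]$ and have no common neighbour there. Their distance in the link is therefore at least $4\pi/3$. So the two hypotenuses joining them to $[e,n]$ form a geodesic.

If $g$ belonged to both cosets, the point $(g,5)$ would be adjacent to both lines. This gives a path made of two legs of right triangles, which is shorter. That is a contradiction.

(2) By (1), for $n\in\Omega$ we have $n\in T$ if and only if $a^nb^n=d^n$. So $T\le_T\mathrm{WP}(\Gamma_T)$. The presentation shows that the word problem is $T$-c.e. It remains to show that its complement is $T$-c.e.

Name vertices by words. Equality of named vertices is $T$-c.e., and so is the property of spanning a triangle. By Lemma 6.2, $g\ne e$ if and only if a nonconstant local geodesic joins $[e,0]$ to $[g,0]$. We show that such geodesics have finite certificates that can be enumerated with oracle $T$.

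Cut the geodesic at the vertices it meets. Each piece is either an edge or a straight segment in the planar unfolding of a finite gallery. Here a gallery is a sequence of triangles in which consecutive triangles are distinct and share an edge, and the segment must cross the interiors of these edges in order. Conversely, a concatenation of such pieces is a local geodesic exactly when, at each intermediate vertex, the two directions have link distance at least $\pi$.

The certificate is the list of edges and galleries. Unfolded vertices have algebraic coordinates, so all the necessary Euclidean incidence tests and angle comparisons are decidable. Each link edge has length at least $\pi/6$. It therefore suffices to decide whether two named vertices of a link are at most five edges apart, and if so to find their distance.

By searching for equalities, we find the coordinates of the two vertices in the descriptions of the links given in Lemma 6.2. For planes and points the distance can then be read off.

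In the link of a line, a shortest path of at most five edges has at most two planes in its interior. If there are two, their scales differ. If $n$ is the largest interior scale, the total change of exponent across the interior planes has absolute value at least $n-6n/32\ge n/2$. The points before and after these planes are either the given endpoints or among the at most three neighbours of an endpoint that is a plane. This gives a computable bound on $n$. A finite search with oracle $T$ now finds the distance. ∎

### Querying the oracle

For $A\subseteq\mathbb N$ let
$$T_A=\{0\}\cup\{32^{\langle i,j\rangle}:i\in A,\ j\in\mathbb N\}.$$
Then $T_A\equiv_TA$, and $T_A$ is c.e. if $A$ is.

**Proposition 6.3.** If a f.g. group $G$ contains $\Gamma_{T_A}$, then every $A$-effective subshift on $G$ belongs to $\mathcal S(G,3)$.

*Proof.* Use the simulation of Lemma 2.1 with the generator $a$ of $\Gamma_{T_A}$. We add one manoeuvre. It starts at time $0$ from a rest position $(g,n,a)$ with $n\in\Omega\setminus\{0\}$.

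1. The head $\mathsf C$ walks along $b$ with slowness $2$. Meanwhile $\mathsf M$ walks back to $\mathsf P$ with slowness $1$, arriving at time $n$.
2. From that moment, $\mathsf M$ walks along $c$ with slowness $5$, and $\mathsf P$ walks along $d$ with slowness $1$. The head $\mathsf P$ records whether it ever shares a cell with $\mathsf C$.
3. When $\mathsf M$, walking along $c$, shares a cell with $\mathsf C$, the head $\mathsf C$ stops. The head $\mathsf M$ continues along $f$ with slowness $1$.
4. When $\mathsf M$, walking along $f$, shares a cell with $\mathsf P$, both stop.

All other encounters are ignored.

By (7), the equation $a^nb^i=c^j$ forces $(i,j)=(3n,n)$. For these values it is a defining relation. Both $\mathsf C$ and $\mathsf M$ first reach this cell at time $6n$. So event 3 happens at time $6n$, at $gc^n$.

Similarly, $c^nf^i=d^j$ holds exactly for $(i,j)=(n,6n)$. So event 4 happens at time $7n$, at $gc^nf^n$.

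If $n\in T_A$, then $\mathsf P$ and $\mathsf C$ share the cell $gd^n=ga^nb^n$ at time $2n$. If $n\notin T_A$, they never share a cell, by Proposition 6.1(1). So the recorded bit tells whether $n\in T_A$.

At the end, the heads are in rest position $(gc^n,n,f)$, with the roles of $\mathsf P$ and $\mathsf C$ exchanged. Roles can be stored in the finite states. One basic manoeuvre then gives the rest position $(gc^n,n,a)$.

To ask whether $i\in A$, the simulated machine encodes its entire memory as a number $j$. It puts $5\langle i,j\rangle$ in the counter belonging to the prime $2$ and empties the other counters. Now $n=32^{\langle i,j\rangle}$, so the new manoeuvre answers the query and preserves $n$. The machine recovers its memory and restores the base by moving it $n$ times by $c^{-1}$.

The three heads thus simulate a machine with oracle $A$. As in Lemma 2.1, this machine enumerates and tests the forbidden codings. ∎

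### Proof of Theorem C

Let $A=\mathrm{WP}(H)$ and $G_0=H\times\Gamma_{T_A}$. By Proposition 6.1, $\mathrm{WP}(G_0)\equiv_TA$.

If $H$ is recursively presented, then so is $G_0$. In that case, use Clapham's theorem to embed $G_0$ in a finitely presented group $G$ with word problem of the same degree. Otherwise take $G=G_0$.

By Lemma 2.1, every subshift defined by an automaton on $G$, with any number of heads, is $A$-effective. By Proposition 6.3 it belongs to $\mathcal S(G,3)$. Hence $h(G)\le3$, and Theorem B gives $h(G)=3$. ∎
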